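\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}
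\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title[The Toda flow on arbitrary semisimple orbits]{Diagonalization of the Toda flow on \\ arbitrary semisimple adjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We diagonalize the non-periodic Toda vector field on every isospectral manifold of every real semisimple Lie algebra, with no regularity assumption. The coordinates centered at each equilibrium are analytic and semialgebraic, have dense domain, and map onto a vector space; together they form an atlas. We also obtain a diagonalizing atlas on every semisimple adjoint orbit, and we prove that on the remaining adjoint orbits the vector field cannot be linearized at any of its zeros. The main tool is a factorization in the group, obtained from a nearest point problem in a flag manifold.
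\end{abstract}
\maketitle

\section{Introduction}

Toda's chain of particles with exponential interaction \cite{T} becomes, in the variables of Flaschka \cite{Fl}, an isospectral flow on Jacobi matrices, which Moser \cite{Mo} integrated explicitly. The equation of motion makes sense in any non-compact real semisimple Lie algebra $\fg$. Fix a Cartan decomposition $\fg=\fk\oplus\fs$ and an Iwasawa decomposition $\fg=\fk\oplus\fa\oplus\fn$ with $\fa\subset\fs$, and put $\fu=\fa\oplus\fn$. The Toda vector field on $\fg$ is
\begin{equation}\label{eq:Toda}
X'=[X,\pi_\fk X],
\end{equation}
where $\pi_\fk$ is the projection onto $\fk$ along $\fu$. Let $G=KAN=KU$ be the adjoint group. The vector field is tangent to the adjoint orbits of $G$, and also to the isospectral manifolds
\[\cO=\Ad(K)\Lambda\subset\fs,\qquad \Lambda\in\fa.\]
The latter are the real partial flag manifolds of $G$. For $\fg=\fsl(n,\R)$ they consist of the symmetric matrices with a given spectrum.

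Integrability on generic phase spaces of this size was established in \cite{DLNT,DLT,GS}. A more recent line of work looks for atlases in which \eqref{eq:Toda} is linear. Mart\'inez Torres and Tomei \cite{MT1} found one on $\cO$ when $\Lambda$ is regular, that is, when no root vanishes on it. Non-symmetric real matrices with real simple spectrum were treated in \cite{LMST}, and regular semisimple adjoint orbits which meet a maximally non-compact Cartan subalgebra in \cite{MT2}. In \cite{MT3} the regularity assumption was removed for the isospectral manifolds of the special linear algebras over $\R$, $\C$ and $\mathbb{H}$. That paper also handles dominant $\Lambda$ in any $\fg$, and discusses invertible $\Lambda$ in $\mathfrak{sp}(2n,\R)$. It leaves the general case open, and records an example of Q.~Gu which shows that the obvious Lie theoretic candidate for a chart is not injective.

The purpose of this paper is to settle the general case, and then to determine all the adjoint orbits on which such an atlas exists. Let $\Sigma\supset\Sigma^+$ be the restricted roots and the positive ones, let $\Sigma_\Lambda$ be the set of roots which vanish on $\Lambda$, and put
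\[\fl=\bigoplus_{\alpha\in\Sigma^+}\fg_{-\alpha},\qquad
\fl^\Lambda=\bigoplus_{\alpha\in\Sigma^+\setminus\Sigma_\Lambda}\fg_{-\alpha}.\]
Recall that a map is called \emph{Nash} if it is real analytic and has semialgebraic graph.

\begin{theorem}\label{thm:main}
Let $\cO$ be any isospectral manifold of a real semisimple Lie algebra. For each $\Lambda\in\cO\cap\fa$ there is a Nash diffeomorphism $\Psi_\Lambda$ from $\fl^\Lambda$ onto an open dense subset of $\cO$, with $\Psi_\Lambda(0)=\Lambda$, which sends the diagonal linear vector field
\begin{equation}\label{eq:linear}
Y'=[Y,-\Lambda],\qquad Y\in\fl^\Lambda,
\end{equation}
to the Toda vector field. The images of these finitely many charts cover $\cO$.
\end{theorem}

Thus the component of $Y$ in $\fg_{-\alpha}$ satisfies $Y_{-\alpha}'=-\alpha(\Lambda)Y_{-\alpha}$.

\medskip

Our second result drops the symmetry assumption as well. A subscript will denote a centralizer, and $M$ is the centralizer of $\fa$ in $K$, with Lie algebra $\fm$. We call
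\[X_0=\Lambda+\Theta,\qquad \Lambda\in\fa,\quad\Theta\in\fk_\Lambda,\]
a \emph{normal zero} of \eqref{eq:Toda}. Every semisimple adjoint orbit contains normal zeros. Let $\fq$ be the orthogonal complement of $\fs_{X_0}$ in $\fs$, and let $\fr$ be that of $\fk_{X_0}$ in $\fk_\Lambda$.

\begin{theorem}\label{thm:adjoint}
Let $\cQ\subset\fg$ be any adjoint orbit of $G$.
\begin{enumerate}
\item If $\cQ$ is semisimple, then around each normal zero $\Lambda+\Theta\in\cQ$ there are real analytic coordinates, mapping onto $\fl^\Lambda\times\fq\times\fr$, in which the Toda vector field is
\begin{equation}\label{eq:linear2}
(Y',S',R')=([Y,-\Lambda],\,[S,\Theta],\,0).
\end{equation}
Finitely many of their domains cover $\cQ$.
\item The domain in (1) is dense if $\Ad(K_\Lambda)\Theta$ is connected, which holds when $\Theta\in\fm$ and when $\fg$ is complex. In general, if one point $\Theta_i$ is chosen in each component of $\Ad(K_\Lambda)\Theta$, the domains centered at the points $\Lambda+\Theta_i$ are disjoint and their union is dense.
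\item If $\cQ$ is not semisimple, then near no zero is the Toda vector field on $\cQ$ conjugate to a linear vector field by a $C^1$ diffeomorphism.
\end{enumerate}
\end{theorem}

So an adjoint orbit has a diagonalizing atlas if and only if it is semisimple. Here the field \eqref{eq:linear2} splits into real dilations and plane rotations, as in \cite{MT2}. The theorem is new already for matrices: it includes all diagonalizable complex matrices, and all real matrices which are diagonalizable over $\C$. The connectedness condition in (2) cannot be dropped (Proposition \ref{pro:not-dense}).

\medskip

Following the strategy of \cite{MT3}, we deduce the existence of the coordinates from a factorization which lies between those of Iwasawa and Gauss. Let $L=\exp\fl$, and let
\[\fc=\{D\in\fa\,|\,\alpha(D)=0\text{ for all }\alpha\in\Sigma_\Lambda\},\]
a subspace which contains $\Lambda$.

\begin{theorem}\label{thm:KLU}
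For each $\Lambda\in\fa$ there is a Nash embedding $\ell_\Lambda:\fl^\Lambda\to L$, with $\ell_\Lambda(0)=e$, which has the following properties.
\begin{enumerate}
\item (Factorization) The map
\[K_\Lambda\times\fl^\Lambda\times U\longrightarrow G,\qquad (k,Y,u)\mapsto k\,\ell_\Lambda(Y)\,u,\]
is a Nash diffeomorphism onto an open dense subset $\cG_\Lambda\subset G$.
\item (Equivariance) $\ell_\Lambda(\Ad(a)Y)=a\,\ell_\Lambda(Y)\,a^{-1}$ for all $a\in\exp\fc$.
\item (Pivoting) For each $g\in G$ there is $k\in K$ such that $\Lambda_1=\Ad(k^{-1})\Lambda$ lies in $\fa$ and $k^{-1}g\in\ell_{\Lambda_1}(\fl^{\Lambda_1})\,U$.
\end{enumerate}
\end{theorem}

The difficulty is global. Near $K_\Lambda U$, an equivariant factorization is provided by the linearization of translations on flag manifolds around their fixed components, see \cite{DKV} and \cite[Theorem 3.2]{PSS}. The global result in \cite{MT3} is proved by a matrix algorithm, and its middle factor is a coordinate subspace of $L$. No construction of that shape works in general: in the complex groups $G_2$, $F_4$ and $E_8$ there are $\Lambda$ for which the middle factor cannot be normalized by the maximal torus (Proposition \ref{pro:no-slice}).

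We find the compact factor by a different method. We embed the flag manifold $K/M$ in a Euclidean space and project it to the nearest point of $K_\Lambda/M$. The key observation (Lemma \ref{lem:contraction}) is that the fiber of this projection is carried into itself by a contracting one-parameter semigroup of $A$. This yields both the density of the factorization and the identification of the fiber with a vector space. For special linear groups our charts differ from those of \cite{MT3}. The complement of $\cG_\Lambda$ is semialgebraic and nowhere dense, and hence lies in a proper algebraic subset, but unlike \cite{MT3} we do not claim that it is itself algebraic.

\section{From factorizations to diagonalizing coordinates}\label{sec:coordinates}

In this section we assume Theorem \ref{thm:KLU}, whose proof in Section \ref{sec:KLU} uses only the background recalled next, and we prove Theorems \ref{thm:main} and \ref{thm:adjoint}.

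We refer to \cite[Chapters VI and VII]{Kn} for structure theory and to \cite{BCR} for semialgebraic sets. Let $\theta$ be the Cartan involution. We give $\fg$ the inner product $-B(X,\theta Y)$, where $B$ is the Killing form, so that $K$ acts by orthogonal maps and $A$ by symmetric ones. The group $G=\mathrm{Int}\,\fg$, its subgroups $K,M,A,N,L,U$, and the centralizers which appear below are semialgebraic. The following facts are standard.
\begin{itemize}
\item The product $K\times U\to G$ is a Nash diffeomorphism. We denote its first projection by $\kappa:G\to K$.
\item The product $M\times L\times U\to G$ is a Nash diffeomorphism onto an open dense subset, and $M$ normalizes $L$ and $U$. The normalizer of $\fn$ in $G$ is $MU$.
\item For $\Lambda\in\fa$ we have $G_\Lambda=K_\Lambda AN_\Lambda$ and $K_\Lambda=K_\Lambda^\circ M$, where $\circ$ marks the identity component. In particular $K_\Lambda$ centralizes $\fc$.
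\end{itemize}

The link with the Toda flow is the formula of Symes \cite{Sy}, which we use in the following form.

\begin{proposition}\label{pro:Symes}
For $X_0\in\fg$ and $g\in G$, the curve $X(t)=\Ad(\kappa(\e^{tX_0}g))^{-1}X_0$ is a trajectory of \eqref{eq:Toda}.
\end{proposition}
\begin{proof}
Write $\e^{tX_0}g=k(t)u(t)$. Differentiation gives $X=k^{-1}k'+u'u^{-1}$. Hence $\pi_\fk X=k^{-1}k'$ and $X'=[X,k^{-1}k']=[X,\pi_\fk X]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $g\mapsto\Ad(\kappa(g))^{-1}\Lambda$ identifies $\cO$ with the quotient of $G$ by the free and proper action of $K_\Lambda\times U$. By Theorem \ref{thm:KLU}(1),
\[\Psi_\Lambda(Y)=\Ad(\kappa(\ell_\Lambda(Y)))^{-1}\Lambda\]
is therefore a Nash diffeomorphism from $\fl^\Lambda$ onto an open dense subset of $\cO$. By equivariance,
\[\kappa\big(\ell_\Lambda(\e^{t\ad\Lambda}Y)\big)=\kappa\big(\e^{t\Lambda}\ell_\Lambda(Y)\big),\]
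so Proposition \ref{pro:Symes} shows that $\Psi_\Lambda$ takes trajectories of \eqref{eq:linear} to Toda trajectories.

Finally let $X=\Ad(g^{-1})\Lambda$ with $g\in K$. Pivoting gives $k$, $\Lambda_1$ and $Y$ with $k^{-1}g=\kappa(\ell_{\Lambda_1}(Y))$. Then $X=\Ad(k^{-1}g)^{-1}\Lambda_1=\Psi_{\Lambda_1}(Y)$.
\end{proof}

\begin{remark}
The same chart diagonalizes the whole Toda hierarchy. For $D\in\fc$ and $X=\Ad(k^{-1})\Lambda$ put $D(X)=\Ad(k^{-1})D$. The proof above, with $\e^{tD}$ in place of $\e^{t\Lambda}$, shows that $\Psi_\Lambda$ sends $Y'=[Y,-D]$ to $X'=[X,\pi_\fk D(X)]$.
\end{remark}

\subsection{Semisimple adjoint orbits}

A semisimple element lies in a Cartan subalgebra, and every Cartan subalgebra is conjugate to a $\theta$-stable one whose intersection with $\fs$ lies in $\fa$. This is why every semisimple orbit $\cQ$ contains a normal zero $X_0=\Lambda+\Theta$.

The summands $\Lambda$ and $\Theta$ are the hyperbolic and elliptic parts of $X_0$. So $G_{X_0}=G_\Lambda\cap G_\Theta$ is $\theta$-stable, and $G_{X_0}=\exp(\fs_{X_0})K_{X_0}$. We use Mostow's decomposition \cite{Ms}: since $\fs_{X_0}$ is a Lie triple system with orthogonal complement $\fq$, the map
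\[\fs_{X_0}\times\fq\times K\longrightarrow G,\qquad (S_0,S,k)\mapsto\e^{S_0}\e^Sk,\]
is a real analytic diffeomorphism. (It describes the normal exponential map of a totally geodesic submanifold of $G/K$.) Consequently $(S,k)\mapsto\Ad(\e^Sk)^{-1}X_0$ identifies $\cQ$ with the quotient of $\fq\times K$ by the free action $k_0\cdot(S,k)=(\Ad(k_0)S,k_0k)$ of $K_{X_0}$.

\begin{proof}[Proof of Theorem \ref{thm:adjoint}, parts (1) and (2)]
The map $(S,k)\mapsto(S,\e^SkU)$ is a $K_{X_0}$-equivariant diffeomorphism from $\fq\times K$ to $\fq\times G/U$. Hence
\[\Pi_{X_0}:\fq\times G/U\longrightarrow\cQ,\qquad \Pi_{X_0}(S,gU)=\Ad\big(\e^S\kappa(\e^{-S}g)\big)^{-1}X_0,\]
is the quotient map for the free diagonal action of $K_{X_0}$. Proposition \ref{pro:Symes}, applied to $\Ad(\e^{-S})X_0$ and $\e^{-S}g$, shows that the Toda trajectories in $\cQ$ are the curves
\begin{equation}\label{eq:trajectories}
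t\mapsto\Pi_{X_0}(S,\e^{tX_0}gU).
\end{equation}
Moreover, if $k\in K$ and $\Ad(k^{-1})\Lambda\in\fa$, then $X_1=\Ad(k^{-1})X_0$ is another normal zero, and substitution gives
\begin{equation}\label{eq:base-change}
\Pi_{X_0}(S,gU)=\Pi_{X_1}(\Ad(k^{-1})S,k^{-1}gU).
\end{equation}

By Theorem \ref{thm:KLU}, the set $\cW=\Pi_{X_0}(\fq\times\cG_\Lambda/U)$ is open and dense, and
\begin{equation}\label{eq:W}
\cW\cong\cB\times\fl^\Lambda,\qquad\cB=K_{X_0}\backslash(\fq\times K_\Lambda),
\end{equation}
where $([S,k],Y)$ corresponds to $\Pi_{X_0}(S,k\ell_\Lambda(Y)U)$. Since $\e^{t\Theta}\in K_{X_0}$, and $\e^{t\Lambda}$ commutes with $K_\Lambda$, the trajectory \eqref{eq:trajectories} through this point is
\begin{equation}\label{eq:flow-W}
\big([S,\e^{t\Theta}k],\,\e^{t\ad\Lambda}Y\big)=\big([\e^{-t\ad\Theta}S,k],\,\e^{t\ad\Lambda}Y\big).
\end{equation}

The space $\cB$ is a vector bundle over $K_{X_0}\backslash K_\Lambda\cong\Ad(K_\Lambda)\Theta$. The component of $\Theta$ in the base is an adjoint orbit of the compact connected group $K_\Lambda^\circ$, hence a complex flag manifold of real dimension $\dim\fr$. Its big Bruhat cell centered at $\Theta$ is open, dense and analytically diffeomorphic to $\fr$. Over this cell the Iwasawa projection of the complexification of $K_\Lambda^\circ$ provides an analytic section $j:\fr\to K_\Lambda$ with $j(0)=e$. It follows that
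\[(Y,S,R)\mapsto([S,j(R)],Y)\]
is an analytic diffeomorphism from $\fl^\Lambda\times\fq\times\fr$ onto an open dense subset of the component of $\cW$ which contains $X_0$. By \eqref{eq:flow-W} it sends \eqref{eq:linear2} to the Toda vector field.

The image of this chart is $\Pi_{X_0}(\fq\times O_{X_0})$, where
\[O_{X_0}=K_{X_0}\,j(\fr)\,\ell_\Lambda(\fl^\Lambda)\,U/U\]
is open in $G/U$. Given $g\in G$, take $k$ as in Theorem \ref{thm:KLU}(3) and let $X_1=\Ad(k^{-1})X_0$. By \eqref{eq:base-change}, the chart centered at $X_1$ has image $\Pi_{X_0}(\fq\times kO_{X_1})$, and $kO_{X_1}$ contains $gU$. As $G/U$ is compact, finitely many charts cover $\cQ$. This proves (1).

By \eqref{eq:base-change}, the set $\cW$ does not change if $\Theta$ is replaced by another point of $\Ad(K_\Lambda)\Theta$. Its components correspond to those of $\Ad(K_\Lambda)\Theta$, which gives the assertions on density in (2). Finally, $K_\Lambda=K_\Lambda^\circ M$, and $M$ is the product of $M^\circ$ and a finite group which centralizes $\fm$ \cite[Theorem 7.53]{Kn}. So $\Ad(K_\Lambda)\Theta$ is connected if $\Theta\in\fm$. If $\fg$ is complex, then $M$ is a torus and $K_\Lambda$ is connected.
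\end{proof}

The loss of density in the disconnected case is forced by the dynamics.

\begin{proposition}\label{pro:not-dense}
Suppose that $\alpha(\Lambda)\geq0$ for all $\alpha\in\Sigma^+$ and that $\Ad(K_\Lambda)\Theta$ is disconnected. Let $\Phi$ be a $C^1$ diffeomorphism from a vector space $V$ onto an open subset of $\cQ$, with $\Phi(0)=X_0$, which sends a linear vector field to the Toda vector field. Then $\Phi(V)$ is not dense.
\end{proposition}
\begin{proof}
Let $\cW_1\cong\cB_1\times\fl^\Lambda$ be the component of \eqref{eq:W} containing $X_0$. It is open and invariant, and it is not dense because $\cW$ has other components. In \eqref{eq:flow-W} the second entry tends to $0$ as $t\to+\infty$. So the forward recurrent points of $\cW_1$ lie in $\cB_1\times\{0\}$, which is closed in $\cQ$.

The linear field on $V$ is similar to \eqref{eq:linear2}. Hence $V=V^s\oplus V^c$, where the flow contracts $V^s$ and every point of $V^c$ is forward recurrent. The set
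\[V^c\cap\Phi^{-1}(\cW_1)=V^c\cap\Phi^{-1}(\cB_1\times\{0\})\]
is nonempty, open and closed in $V^c$, so it equals $V^c$. Every trajectory in $V$ accumulates on $V^c$, and therefore $\Phi(V)\subset\cW_1$.
\end{proof}

\begin{example}
For real $3\times3$ matrices with eigenvalues $1\pm i$ and $-2$, take $\Lambda=\mathrm{diag}(1,1,-2)$ and $\Theta=E_{12}-E_{21}$. Then $\Ad(K_\Lambda)\Theta=\{\Theta,-\Theta\}$, and Proposition \ref{pro:not-dense} applies.
\end{example}

\subsection{Adjoint orbits which are not semisimple}

The obstruction here is slow convergence, a phenomenon familiar from the QR algorithm for matrices with Jordan blocks. We need to show that it occurs arbitrarily close to every zero.

\begin{lemma}\label{lem:unipotent}
Let $\Lambda\in\fa$ and $0\neq E\in\fn_\Lambda$. Every neighborhood of $eU$ in $G/U$ contains the limit, as $t\to+\infty$, of a nonconstant curve $\e^{tE}gU$ with $g\in G_\Lambda$.
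\end{lemma}
\begin{proof}
In this proof, simple roots and heights refer to the positive system $\Sigma_\Lambda\cap\Sigma^+$ of $\Sigma_\Lambda$. For $\alpha$ simple write $\fn_\Lambda=\fn(\alpha)\oplus\fn'(\alpha)$, where $\fn(\alpha)=\fg_\alpha\oplus\fg_{2\alpha}$ and $\fn'(\alpha)$ is the sum of the other root spaces. The second summand is an ideal of $\fn_\Lambda$, normalized by the rank one group $G(\alpha)$ generated by $\exp\fg_{\pm\alpha}$.

We claim that there is $g_0\in G_\Lambda$, as close to $e$ as we wish, such that $\widetilde E=\Ad(g_0^{-1})E$ lies in $\fn_\Lambda$ and has a nonzero component $\widetilde E_\alpha$ in some $\fn(\alpha)$. Suppose that $E$ belongs to every $\fn'(\alpha)$, and let $E_h$ be its nonzero component of least height $h$. As $\ad E_h$ is nilpotent and nonzero, it is not a normal operator, so $[\theta E_h,E_h]\neq0$. The spaces $\fg_{-\alpha}$ with $\alpha$ simple generate $\fl_\Lambda$, which contains $\theta E_h$. Hence $[F,E_h]\neq0$ for some simple $\alpha$ and some $F\in\fg_{-\alpha}$. For small $\epsilon\neq0$, the element $\Ad(\e^{\epsilon F})E\in\fn'(\alpha)$ has the nonzero component $\epsilon[F,E_h]+O(\epsilon^2)$ in height $h-1$. The least height can drop only finitely many times, so repeating this step proves the claim.

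Let $w\in K\cap G(\alpha)$ represent the reflection in $\alpha$. Since $w$ normalizes $\fn'(\alpha)$,
\[\e^{t\widetilde E}wU=\e^{t\widetilde E_\alpha}wU.\]
By the Bruhat decomposition in rank one, the $G(\alpha)$-orbit of the base point of $G/MU$ is the one-point compactification of the cell $\exp(\fn(\alpha))wMU\cong\fn(\alpha)$, the added point being the base point. So $\e^{t\widetilde E}wMU\to eMU$. The semialgebraic curve $\kappa(\e^{t\widetilde E}w)$ in the compact set $K$ has a limit $m$, and we have just seen that $m\in M$. For $g=g_0wm^{-1}$ we obtain $\e^{tE}gU\to g_0U\neq gU$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adjoint}, part (3)]
Let $X_0\in\cQ$ be a zero. Then $\Theta=\pi_\fk X_0$ commutes with $X_1=X_0-\Theta\in\fu$. Let $\Lambda$ be the component of $X_1$ in $\fa$. Removing, height by height, the components of $X_1$ in the root spaces with $\alpha(\Lambda)\neq0$, we find $n\in N$ such that
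\[X_1=\Ad(n)(\Lambda+E),\qquad E\in\fn_\Lambda.\]
The Jordan components $\Ad(n)\Lambda$ and $E'=\Ad(n)E$ of $X_1$ commute with $\Theta$. So $E'$ is also the nilpotent part of $X_0$, and $E\neq0$.

Put $\Phi(gU)=\Ad(\kappa(g))^{-1}X_0$. The fibers of $\Phi:G/U\to\cQ$ are the orbits of $K_{X_0}$, a group which contains $\e^{t\Theta}$ and centralizes $E'$. Take $g$ as in Lemma \ref{lem:unipotent}, with limit point $y$. We have
\[\e^{tX_0}ngU=\e^{t\Theta}n\e^{tE}gU=\e^{t\Theta}\e^{tE'}ngU.\]
By Proposition \ref{pro:Symes}, $X(t)=\Phi(\e^{tE'}ngU)$ is thus a Toda trajectory. It converges to $X_\infty=\Phi(ny)$, which can be taken arbitrarily close to $X_0$. The fiber $K_{X_0}ny$ consists of fixed points of the flow $\e^{tE'}$, so $X(t)\neq X_\infty$ for all $t$. As $E'$ is nilpotent, $|X(t)-X_\infty|$ is a positive semialgebraic function of $t$. Therefore, for some $p$ and all large $t$,
\[|X(t)-X_\infty|\geq t^{-p}.\]
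But a convergent trajectory of a linear vector field converges exponentially fast, and $C^1$ changes of coordinates preserve this property.
\end{proof}

\section{The constrained $KLU$ factorization}\label{sec:KLU}

We now prove Theorem \ref{thm:KLU}. We first describe a nearest point projection, which will select the compact factor. Its fiber is an open subset of $\fl^\Lambda$, which we then stretch onto the whole space.

\subsection{A nearest point problem}

Let $d=\dim\fn$, let $\omega$ be a unit vector in the line $\bigwedge^d\fn$, and consider
\[v=\omega\otimes\omega\ \in\ \VV={\textstyle\bigwedge^d\fg\otimes\bigwedge^d\fg}.\]
For the induced inner product on this representation of $G$, the group $K$ acts by orthogonal maps, and $\fa$ and $A$ act by symmetric maps. Let $H\in\fa$ take the value $1$ on every simple root of $\Sigma^+$, and put $a_s=\exp(-\log(s)H)$ for $s>0$. We need three properties of $v$.

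\begin{enumerate}[(a)]
\item The vector $v$ is fixed by $M$ and $N$, and it is a weight vector for $\fa$, of weight $\mu$ say. The stabilizer of the line $\R v$ is the normalizer $MU$ of $\fn$. Hence the stabilizer of $v$ in $K$ is $M$, and $Y\mapsto Yv$ is injective on $\fl$.
\item The largest eigenvalue of $H$ on $\VV$ is $\mu(H)$, with eigenspace $\R v$, because $\fn$ is the sum of the positive eigenspaces of $\ad H$. So the symmetric maps
\[\delta_s=s^{\mu(H)}a_s:\VV\to\VV\]
fix $v$, and their eigenvalues on $v^\perp$ are positive integer powers of $s$. For $l\in L$ we have $\delta_s(lv)=(a_sla_s^{-1})v$.
\item $\langle lv,v\rangle=1$ for $l\in L$. Moreover $\langle gv,v\rangle>0$ for $g\in MLU$, and $\langle gv,v\rangle=0$ for all other $g\in G$.
\end{enumerate}
To check (c), note that the transpose of an element of $L$ lies in $N$, and so fixes $v$. By the Bruhat decomposition, an element outside $MLU$ lies in $LwMU$, where $w\in K\setminus M$ normalizes $\fa$. Then $wv$ is a weight vector not proportional to $v$, and it is orthogonal to $v$ by (b).

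On $\fl$ we also write $\delta_s$ for $\Ad(a_s)$, which multiplies $\fg_{-\alpha}$ by $s^{\alpha(H)}$.

\medskip

Fix $\Lambda\in\fa$, and let
\[Z=K_\Lambda v\cong K_\Lambda/M,\]
a compact Nash submanifold of the unit sphere. Since $\fk_\Lambda=\fm\oplus\{Y+\theta Y\,|\,Y\in\fl_\Lambda\}$, its tangent space at $v$ is $\fl_\Lambda v$. The points of $Z$ nearest to $x\in\VV$ are those at which the function $z\mapsto\langle x,z\rangle$ is largest. Let $\Omega=\Omega_\Lambda$ be the set of $x$ for which the maximum is positive, is attained at a single point $r(x)$, and has nondegenerate Hessian. Equivalently, $\langle x,r(x)\rangle>0$ and there is $\epsilon>0$ such that
\begin{equation}\label{eq:strict}
\langle x,z\rangle\leq\langle x,r(x)\rangle-\epsilon|z-r(x)|^2\qquad\text{for all }z\in Z.
\end{equation}
By compactness and the implicit function theorem, $\Omega$ is open and $r:\Omega\to Z$ is analytic. Both are semialgebraic by \eqref{eq:strict}. The set $\Omega$ contains $v$ and is invariant under $K_\Lambda$ and positive scalars, with
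\[r(ckx)=kr(x),\qquad c>0,\quad k\in K_\Lambda.\]

Let $W$ be the linear span of $Z$. Since $K_\Lambda$ centralizes $\fc$,
\begin{equation}\label{eq:scalar}
\e^D\text{ acts on }W\text{ as the scalar }\e^{\mu(D)},\qquad D\in\fc.
\end{equation}
Hence $\langle\e^Dx,z\rangle=\e^{\mu(D)}\langle x,z\rangle$ for $z\in Z$, and $\Omega$ is invariant under $\exp\fc$.

The rest of $A$ need not preserve $\Omega$. However, $AK_\Lambda\subset G_\Lambda=K_\Lambda AN_\Lambda$, so
\begin{equation}\label{eq:cone}
AZ\subset\R_{>0}Z,
\end{equation}
and this is enough for the following lemma.

\begin{lemma}\label{lem:contraction}
Let $x\in\VV$ satisfy $\langle x,z\rangle\leq\langle x,v\rangle=1$ for all $z\in Z$. Then for $0<s<1$ we have $\delta_sx\in\Omega$ and $r(\delta_sx)=v$.
\end{lemma}
\begin{proof}
Let $z\in Z$. By \eqref{eq:cone}, the vector $\delta_sz/|\delta_sz|$ belongs to $Z$. Therefore
\[\langle\delta_sx,z\rangle=\langle x,\delta_sz\rangle\leq|\delta_sz|.\]
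Put $c=\langle z,v\rangle$, which lies in $[0,1]$ by (c). By (b) we have $|\delta_sz|^2\leq1-(1-s^2)(1-c^2)$, while $|z-v|^2=2(1-c)\leq2(1-c^2)$. Hence
\[\langle\delta_sx,z\rangle\leq1-\tfrac14(1-s^2)|z-v|^2.\]
Since $\langle\delta_sx,v\rangle=1$, this is \eqref{eq:strict}.
\end{proof}

Let $W_0$ be the orthogonal complement of $\R v\oplus\fl_\Lambda v$ in $W$. The space $W$ is $A$-invariant by \eqref{eq:cone}, and hence so is $W_0$. Define
\[C=\{w\in W_0\,|\,v+w\in\Omega,\ r(v+w)=v\}.\]
Thus $w\in C$ if and only if $\langle v+w,z\rangle\leq1-\epsilon|z-v|^2$ on $Z$ for some $\epsilon>0$. From this description, $C$ is semialgebraic, contains $0$, and is convex, as is usual for the fibers of a nearest point projection (compare \cite[Theorem 4.8]{Fe}). It is open in $W_0$, because the component of $z\in Z$ in $W_0$ is $O(|z-v|^2)$. By Lemma \ref{lem:contraction},
\begin{equation}\label{eq:star}
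\delta_sC\subset C,\qquad0<s\leq1.
\end{equation}

Next we determine which points of $Lv$ project to $v$. The first order condition defines the set
\[\cS=\{l\in L\,|\,lv\perp\fl_\Lambda v\}.\]

\begin{lemma}\label{lem:slice}
There is a polynomial map $\chi:\fl^\Lambda\to\fl_\Lambda$ such that $\sigma(Y)=\exp(Y+\chi(Y))$ parametrizes $\cS$. It satisfies $\sigma(0)=e$ and $\sigma(\Ad(a)Y)=a\sigma(Y)a^{-1}$ for $a\in A$.
\end{lemma}
\begin{proof}
Let $\fl_j\subset\fl$ and $\VV_j\subset\VV$ be the subspaces on which $\delta_s$ acts by $s^j$. For $X=\sum_{j\geq1}X_j$ with $X_j\in\fl_j$, the component of $\e^Xv$ in $\VV_j$ is
\[X_jv+p_j(X_1,\dots,X_{j-1}),\]
where $p_j$ is a polynomial map. We have $\e^X\in\cS$ if and only if, for every $j$, this component is orthogonal to $(\fl_\Lambda\cap\fl_j)v$. The subspaces $\fl^\Lambda v$ and $\fl_\Lambda v$ are orthogonal, since they have no $\fa$-weight in common, and $X\mapsto Xv$ is injective. So the $j$-th condition prescribes the $\fl_\Lambda$-component of $X_j$ as a polynomial in $X_1,\dots,X_{j-1}$, and leaves its $\fl^\Lambda$-component free. Induction on $j$ gives $\chi$. The last assertions hold because $\cS$ contains $e$ and is normalized by $A$, and $A$ preserves the splitting $\fl=\fl^\Lambda\oplus\fl_\Lambda$.
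\end{proof}

Let $P(Y)$ be the orthogonal projection of $\sigma(Y)v$ onto $W_0$. This is a polynomial map $\fl^\Lambda\to W_0$. By Lemma \ref{lem:slice}, (b) and \eqref{eq:scalar},
\begin{equation}\label{eq:P}
P(\delta_sY)=\delta_sP(Y),\qquad P(\Ad(a)Y)=P(Y)\quad\text{for }a\in\exp\fc.
\end{equation}
Put $\cD=P^{-1}(C)$, an open semialgebraic neighborhood of $0$ in $\fl^\Lambda$ which is invariant under $\exp\fc$. The projection of $\sigma(Y)v$ onto $W$ is $v+P(Y)$, so
\begin{equation}\label{eq:fiber}
\sigma(\cD)=\{l\in L\,|\,lv\in\Omega,\ r(lv)=v\}.
\end{equation}

\begin{proposition}\label{pro:factorization}
The set $\cG_\Lambda=\{g\in G\,|\,gv\in\Omega\}$ is open and dense, and
\[K_\Lambda\times\cD\times U\longrightarrow\cG_\Lambda,\qquad(k,Y,u)\mapsto k\,\sigma(Y)\,u,\]
is a Nash diffeomorphism.
\end{proposition}
\begin{proof}
The set $\cG_\Lambda$ is open because $\Omega$ is. If $g=k\sigma(Y)u$, then $gv$ is a positive multiple of $k\sigma(Y)v$. By \eqref{eq:fiber}, $g\in\cG_\Lambda$ and $r(gv)=kv$.

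Conversely, let $g\in\cG_\Lambda$, and choose $k_1\in K_\Lambda$ with $k_1v=r(gv)$. Then $\langle k_1^{-1}gv,v\rangle>0$, so by (c) there is a unique factorization $k_1^{-1}g=mlu$ in $MLU$. We have $lv\in\Omega$ and $r(lv)=m^{-1}k_1^{-1}r(gv)=v$. Hence $l\in\sigma(\cD)$, and $g=(k_1m)lu$ has the required form. In any such factorization the first factor $k$ satisfies $kv=k_1v$, that is, $k\in k_1M$. So uniqueness follows from uniqueness in $MLU$. Locally, $k_1$ can be chosen to depend analytically on $g$. Thus our map is a Nash bijection with analytic inverse.

For density it suffices to approximate an element $g$ of the dense set $MLU$. By (c), the maximum of $\langle gv,\cdot\rangle$ on $Z$ is positive. Suppose it is attained at $k_1v$, with $k_1\in K_\Lambda$. As before $g=k_1mlu$, and now $x=lv$ satisfies the hypothesis of Lemma \ref{lem:contraction}. Therefore
\[k_1m\,(a_sla_s^{-1})\,u\in\cG_\Lambda,\qquad0<s<1,\]
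and these elements tend to $g$ as $s\to1$.
\end{proof}

\begin{example}\label{ex:Gu}
Let $\fg=\fsl(3,\R)$ and $\Lambda=\mathrm{diag}(\lambda,-2\lambda,\lambda)$ with $\lambda\neq0$. Here $\langle gv,v\rangle=(\Delta_1(g)\Delta_2(g))^4$, where the $\Delta_i$ are the leading principal minors. The manifold $Z$ is the circle of points $k_\vartheta v$, $\vartheta\in\R/\pi\mathbb{Z}$, where $k_\vartheta$ rotates the plane of the first and third coordinates. For $l\in L$ with entries $l_{21}=x$, $l_{32}=y$ and $l_{31}=z$,
\[\langle lv,k_\vartheta v\rangle=(\cos\vartheta+z\sin\vartheta)^4\,(\cos\vartheta+(z-xy)\sin\vartheta)^4.\]
This function is critical at $\vartheta=0$ exactly when $z=xy/2$, so $\cS=\exp(\fl^\Lambda)$. On $\cS$ it equals $(\cos^2\vartheta-z^2\sin^2\vartheta)^4$, and hence
\[\cD=\{(x,y)\,|\,|xy|<2\}.\]
Gu's example in \cite{MT3} shows that $K_\Lambda\exp(\fl^\Lambda)U$ is not a unique factorization, by means of the points $\pm(\sqrt2,\sqrt2)$. These lie on the boundary of $\cD$. Restricting to $\cD$ restores uniqueness and keeps density. The whole plane is then recovered by the map $(x,y)\mapsto(x,y)/(1-x^2y^2/4)$, which commutes with the linear flow because $xy$ is a first integral.
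\end{example}

\subsection{Stretching the fiber}

To generalize the last step of the example, we adapt the classical radial stretching of a star-shaped open set onto Euclidean space. The stretching factor will be a function of $P(Y)$, which by \eqref{eq:P} makes the construction equivariant.

We use Shiota's approximation theorem \cite{Sh} in the following form. If $\phi_0$ is a $C^1$ semialgebraic function on an open semialgebraic subset of a Euclidean space, and $\eta$ is a positive continuous semialgebraic function on that subset, then there is a Nash function $\phi$ on it with $|\phi-\phi_0|+|\nabla\phi-\nabla\phi_0|<\eta$.

For $w\in W_0$ let $I_w=\{s>0\,|\,\delta_sw\in C\}$. By \eqref{eq:star} this is an interval $(0,s_w)$, with $0<s_w\leq\infty$.

\begin{lemma}\label{lem:stretch}
There is a Nash function $\phi:C\to(1,\infty)$ such that, for every $w\in W_0$, the function $s\mapsto s\,\phi(\delta_sw)$ has positive derivative on $I_w$ and maps $I_w$ onto $(0,\infty)$.
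\end{lemma}
\begin{proof}
Let $\mathbb{B}\subset W_0$ be a closed ball centered at $0$, of radius $\epsilon$ so small that $2\mathbb{B}\subset C$. The sets
\[C_t=t\,\overline C+(1-t)\mathbb{B},\qquad0<t<1,\]
are closed in $W_0$, increase with $t$, and have union $C$. Each is mapped into itself by $\delta_s$ for $s\leq1$. Define the semialgebraic function
\[f:C\to[0,1),\qquad f(w)=\inf\{t\,|\,w\in C_t\}.\]
Then $f(\delta_sw)\leq f(w)$ for $s\leq1$, and $f$ tends to $1$ at every boundary point of $C$. Since $\tau C_t+(1-\tau)C_{t'}=C_{\tau t+(1-\tau)t'}$ for $0\leq\tau\leq1$, the function $f$ is convex, and hence locally Lipschitz.

We check that $f$ is $C^1$ where it is positive. Let $\rho$ be the distance function to $\overline C$. Outside $\overline C$ it is $C^1$, with gradient at $x$ the unit vector $\nu=(x-y)/\rho(x)$, where $y$ is the point of $\overline C$ nearest to $x$. The function $\langle\nu,\cdot\rangle$ attains its maximum over $\overline C$ at $y$, so $\langle\nu,y\rangle\geq2\epsilon$. Now $w\in C_t$ if and only if
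\[F(w,t):=t\,\rho(w/t)-(1-t)\epsilon\leq0.\]
If $t=f(w)>0$, then $F(w,t)=0$ by continuity. In particular $x=w/t$ is outside $\overline C$, so $F$ is $C^1$ near $(w,t)$, and
\[\partial_tF=\rho(x)-\langle\nu,x\rangle+\epsilon=\epsilon-\langle\nu,y\rangle\leq-\epsilon.\]
By the implicit function theorem $f$ is $C^1$ near $w$. As $f$ is locally Lipschitz, $f^2$ is $C^1$ on all of $C$.

Let $\xi$ be the linear vector field $\xi(w)=\frac{d}{ds}\big|_{s=1}\delta_sw$. The function $\phi_0=2/(1-f^2)$ is $C^1$ and semialgebraic, it satisfies $\phi_0\geq2$ and $\xi\phi_0\geq0$, and it tends to infinity at the boundary of $C$. By Shiota's theorem there is a Nash function $\phi$ with $|\phi-\phi_0|<1$ and $|\xi\phi-\xi\phi_0|<1$. Then $\phi>1$ and
\[\frac{d}{ds}\big(s\,\phi(\delta_sw)\big)=(\phi+\xi\phi)(\delta_sw)>0.\]
The function $s\,\phi(\delta_sw)$ tends to $0$ as $s\to0$. It also tends to infinity as $s\to s_w$: if $s_w=\infty$ because $\phi>1$, and otherwise because $\delta_{s_w}w$ is a boundary point of $C$.
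\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KLU}]
Define
\[T:\cD\longrightarrow\fl^\Lambda,\qquad T(Y)=\delta_{\phi(P(Y))}Y.\]
This is a Nash map, because $\delta_s$ is polynomial in $s$. It fixes $0$ and, by \eqref{eq:P}, commutes with $\exp\fc$. For $Y\in\fl^\Lambda$ we have $\delta_sY\in\cD$ exactly when $s\in I_{P(Y)}$, and then
\[T(\delta_sY)=\delta_{s\,\phi(\delta_sP(Y))}Y.\]
By Lemma \ref{lem:stretch}, the equation $s\,\phi(\delta_sP(Y))=1$ has a unique solution $s(Y)\in I_{P(Y)}$, which is analytic in $Y$ by the implicit function theorem. Clearly $T(\delta_{s(Y)}Y)=Y$. If $Y=T(Y_0)$, then $s(Y)=1/\phi(P(Y_0))$ and $\delta_{s(Y)}Y=Y_0$. So $T$ is a Nash diffeomorphism. We set
\[\ell_\Lambda=\sigma\circ T^{-1}.\]
Properties (1) and (2) follow from Proposition \ref{pro:factorization} and Lemma \ref{lem:slice}.

For (3), note that $\Lambda$ acts on $\VV$ by a symmetric map. So, as $t\to+\infty$, the unit vectors $\e^{t\Lambda}gv/|\e^{t\Lambda}gv|$ converge to an eigenvector of $\Lambda$. They belong to the compact set $Kv$, so the limit is $kv$ for some $k\in K$. Then $\Lambda_1=\Ad(k^{-1})\Lambda$ preserves the line $\R v$, and by (a) it lies in $(\fm\oplus\fu)\cap\fs=\fa$. The normalizations of $\e^{t\Lambda_1}k^{-1}gv$ converge to $v\in\Omega_{\Lambda_1}$. Since $\Omega_{\Lambda_1}$ is an open cone invariant under $\e^{t\Lambda_1}$, it contains $k^{-1}gv$. Thus $k^{-1}g=k_1\ell_{\Lambda_1}(Y)u$ with $k_1\in K_{\Lambda_1}$, and we replace $k$ by $kk_1$.
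\end{proof}

\subsection{An obstruction in the exceptional groups}

Our middle factor $\ell_\Lambda(\fl^\Lambda)$ is normalized by $\exp\fc$, but in general not by $A$. By contrast, the coordinate subspace used in \cite{MT3} is normalized by all of $MA$. So are $\exp(\fl^\Lambda)$ and the products of root subgroups in any order, which are its natural substitutes. We close by showing that no choice of this kind can give Theorem \ref{thm:KLU} in general.

\begin{proposition}\label{pro:no-slice}
Let $\fg$ be a complex simple Lie algebra of type $G_2$, $F_4$ or $E_8$. Let $\beta$ be the root whose coroot $\beta^\vee$ is the highest coroot, and let $\Lambda\in\fa$ satisfy $\Sigma_\Lambda=\{\pm\beta\}$. There is no smooth embedded submanifold $\cS'\subset L$, containing $e$ and normalized by $MA$, for which the product map $K_\Lambda\times\cS'\times U\to G$ is a local diffeomorphism.
\end{proposition}
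\begin{proof}
Suppose that $\cS'$ exists. Its tangent space at $e$ is an $A$-invariant complement of $\fg_{-\beta}$ in $\fl$, so it is $\fl^\Lambda$. Hence $\log\cS'$ is, near $0$, the graph of a smooth map $\fl^\Lambda\to\fg_{-\beta}$. By invariance under the dilations $\delta_s$ it is such a graph globally. The map is smooth and weighted homogeneous, so it is a polynomial in the root coordinates $x_\alpha$ and their conjugates. If a monomial $\prod x_\alpha^{p_\alpha}\bar x_\alpha^{q_\alpha}$ occurs, equivariance under $A$ and under the torus $M$ gives
\[\sum(p_\alpha+q_\alpha)\alpha=\beta=\sum(p_\alpha-q_\alpha)\alpha,\]
so all $q_\alpha$ vanish. Choose nonzero $E_\pm\in\fg_{\pm\beta}$ with $\theta E_-=-E_+$. We have shown that $\cS'$ is the zero set of a holomorphic polynomial
\[f(\exp(Y+cE_-))=c-\psi(Y),\qquad Y\in\fl^\Lambda,\quad c\in\C,\]
which is homogeneous of degree $\beta(H)$ under conjugation by $a_s$.

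Regard $L$ as the big cell of the complex flag variety $G/MU$, and let $\xi_\pm$ be the holomorphic vector fields generated by $E_\pm$. The function $\xi_-f$ is homogeneous of degree $0$, so it is the constant $1$. The function $\xi_+f$ is homogeneous of degree $2\beta(H)>0$. The algebra $\fk_\Lambda$ is spanned by $\fm$, which is tangent to $\cS'$, and by the elements $cE_--\bar cE_+$, along which the derivative of $f$ is $c-\bar c\,\xi_+f$. By assumption the orbits of $K_\Lambda$ are transverse to $\cS'$, which means that $|\xi_+f|\neq1$ on $\cS'$. By homogeneity, $\xi_+f=0$ on $\cS'$.

It follows that the closure of $\cS'$ is a divisor $\Delta\subset G/MU$ invariant under $\exp(\C E_+)$. Let $\Gamma\cong\mathbb{CP}^1$ be the $G_\Lambda$-orbit of the base point. It meets $\Delta$ transversally at the base point. The rest of $\Gamma$ is a single orbit of $\exp(\C E_+)$, not contained in $\Delta$ and therefore disjoint from it. So $\Delta\cdot\Gamma=1$.

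On the other hand, by the Borel--Weil theorem the class of an effective divisor corresponds to a dominant integral weight $\lambda$, and its degree on $\Gamma$ is $\langle\lambda,\beta^\vee\rangle$. This is a nonnegative integer combination of the coefficients of $\beta^\vee$ in the basis of simple coroots. Up to order, these coefficients are $(2,3)$, $(2,3,4,2)$ and $(2,3,4,6,5,4,3,2)$ in the three cases. No such combination equals $1$.
\end{proof}

\begin{thebibliography}{LMST}

\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem[DLNT]{DLNT} P. Deift, L. C. Li, T. Nanda, C. Tomei, \emph{The Toda flow on a generic orbit is integrable}, Comm. Pure Appl. Math. 39 (1986), 183--232.

\bibitem[DLT]{DLT} P. Deift, L. C. Li, C. Tomei, \emph{Matrix factorizations and integrable systems}, Comm. Pure Appl. Math. 42 (1989), 443--521.

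\bibitem[DKV]{DKV} J. J. Duistermaat, J. A. C. Kolk, V. S. Varadarajan, \emph{Functions, flows and oscillatory integrals on flag manifolds and conjugacy classes in real semisimple Lie groups}, Compositio Math. 49 (1983), 309--398.

\bibitem[Fe]{Fe} H. Federer, \emph{Curvature measures}, Trans. Amer. Math. Soc. 93 (1959), 418--491.

\bibitem[Fl]{Fl} H. Flaschka, \emph{The Toda lattice. II. Existence of integrals}, Phys. Rev. B 9 (1974), 1924--1925.

\bibitem[GS]{GS} M. Gekhtman, M. Shapiro, \emph{Noncommutative and commutative integrability of generic Toda flows in simple Lie algebras}, Comm. Pure Appl. Math. 52 (1999), 53--84.

\bibitem[Kn]{Kn} A. W. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, Boston, 2002.

\bibitem[LMST]{LMST} R. S. Leite, D. Mart\'inez Torres, N. C. Saldanha, C. Tomei, \emph{Linearizing Toda and SVD flows on large phase spaces of matrices with real spectrum}, arXiv:2302.07144.

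\bibitem[MT1]{MT1} D. Mart\'inez Torres, C. Tomei, \emph{An atlas adapted to the Toda flow}, arXiv:1909.02676.

\bibitem[MT2]{MT2} D. Mart\'inez Torres, C. Tomei, \emph{Diagonalization of the Toda flow on conjugacy classes of matrices with simple spectrum}, arXiv:2509.13452.

\bibitem[MT3]{MT3} D. Mart\'inez Torres, C. Tomei, \emph{Diagonalization of the Toda flow for arbitrary isospectral symmetric matrices}, arXiv:2608.07263.

\bibitem[Mo]{Mo} J. Moser, \emph{Finitely many mass points on the line under the influence of an exponential potential -- an integrable system}, Lecture Notes in Phys. 38, Springer, Berlin, 1975, 467--497.

\bibitem[Ms]{Ms} G. D. Mostow, \emph{Some new decomposition theorems for semi-simple groups}, Mem. Amer. Math. Soc. 14 (1955), 31--54.

\bibitem[PSS]{PSS} M. Patr\~ao, L. A. B. San Martin, L. Seco, \emph{Conley index and stable sets for flows on flag bundles}, arXiv:0804.1943.

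\bibitem[Sh]{Sh} M. Shiota, \emph{Approximation theorems for Nash mappings and Nash manifolds}, Trans. Amer. Math. Soc. 293 (1986), 319--337.

\bibitem[Sy]{Sy} W. W. Symes, \emph{The QR algorithm and scattering for the finite nonperiodic Toda lattice}, Phys. D 4 (1982), 275--280.

\bibitem[T]{T} M. Toda, \emph{Wave propagation in anharmonic lattices}, J. Phys. Soc. Japan 23 (1967), 501--506.

\end{thebibliography}

\end{document}
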